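\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Nn}{\mathscr{N}}
\newcommand{\Dd}{\mathscr{D}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}

\title[The Cartan decomposition for symmetric spaces]
{A matrix proof of the Cartan decomposition for $p$-adic reductive
symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benoist--Oh and Delorme--S\'echerre extended the Cartan decomposition to
reductive symmetric spaces $H_k\backslash G_k$ over a non-Archimedean
local field $k$, by studying the action of the involution on the
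Bruhat--Tits building. We deduce their theorem from the ordinary Cartan
decomposition of $G_k$ by a short computation with matrices, valid
whenever the characteristic of $k$ is not $2$. The same starting point
gives the sharper decomposition known for split groups in odd residue
characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $k$ is a non-Archimedean local field whose characteristic is
not $2$, and $\varpi$ is a uniformizer. We consider a connected reductive
$k$-group $G$, a $k$-automorphism $\sigma$ of $G$ with $\sigma^2=1$, and
an open $k$-subgroup $H$ of $G^\sigma$. A subscript $k$ indicates rational
points. Harmonic analysis on $H_k\backslash G_k$ relies on a description
of this space, up to a compact set, by means of tori (see for instance
\cite{KT,De}). When $\sigma$ exchanges the two factors of a product
$G'\times G'$, this description is a coarse form of the Cartan
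decomposition of $G'_k$. We show that the general case follows quickly
from this classical one.

The statement involves the following objects, studied by Helminck and Wang
\cite{HW}. A torus of $G$ is \emph{$(\sigma,k)$-split} if it is $k$-split
and $\sigma$ acts on it by inversion. A parabolic subgroup is
\emph{$\sigma$-parabolic} if it is opposite to its image under $\sigma$.
Fix a maximal $(\sigma,k)$-split torus $A$, a $\sigma$-stable maximal
$k$-split torus $S\supset A$, and a minimal $\sigma$-parabolic
$k$-subgroup $P\supset S$. For a $k$-split torus $T$, write $\Lambda(T)$
for the group of all $\lambda(\varpi)$, where $\lambda$ is a cocharacter of
$T$. Let $\Lambda^-$ consist of the elements of $\Lambda(A)$ which are
anti-dominant for $P$.

Let $A^j$, $j\in J$, represent the $H_k$-conjugacy classes of maximal
$(\sigma,k)$-split tori. Write $W_{G_k}(A^j)$ and $W_{H_k}(A^j)$ for the
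groups of automorphisms of $A^j$ induced by its normalizers in $G_k$ and
$H_k$. For each $j$, choose $y_j\in G_k$ with $y_jAy_j^{-1}=A^j$, and a set
$\Nn_j\subset N_{G_k}(A^j)$ of representatives of
$W_{H_k}(A^j)\backslash W_{G_k}(A^j)$.

\begin{theo}\label{ThA}
For a suitable compact subset $\Omega$ of $G_k$, one has:
\[
G_k=\bigcup_{j\in J}\ \bigcup_{n\in\Nn_j}H_k\,ny_j\,\Lambda^-\,\Omega .
\]
\end{theo}

This is due to Delorme and S\'echerre \cite{DS} in odd residue
characteristic and, independently and in an equivalent form, to Benoist
and Oh \cite{BO} in the present generality. Delorme and S\'echerre cover
the building of $G$ by $\sigma$-stable apartments, and use that these fall
into finitely many $H_k$-orbits. Benoist and Oh extend a segment
$[x,\sigma(x)]$ of the building to a geodesic line reversed by $\sigma$,
identify the union of the parallel lines with the building of a Levi
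subgroup, and argue by induction. They need the finiteness of the set of
$H_k$-classes of $\sigma$-stable Levi subgroups, and a separate analysis of
the $\sigma$-flats of maximal dimension. In characteristic $0$, there are
also versions for spherical varieties, which rest on compactifications and
the local structure theorem \cite{SV}, \cite[\S13]{KK}.

Our proof of Theorem \ref{ThA} uses no geometry of the building, no
compactification, no induction and no finiteness theorem for
$H_k$-orbits. Its content is the following statement.

\begin{prop}\label{PropA}
Every sequence in $G_k$ has a subsequence contained in
$H_k\Lambda(T)\Omega$, for some $(\sigma,k)$-split torus $T$ and some
compact subset $\Omega$ of $G_k$.
\end{prop}

The idea is to realize $\sigma$ as conjugation by a matrix $\eps$ with
$\eps^2=1$. By the Cartan decomposition of $G_k$, the involution
$g^{-1}\eps g$ is conjugate, by a bounded element, to $cb^2$ with $c$
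bounded and $b$ diagonal. The conjugate involution $e=bcb$ then satisfies:
\[
b^{-1}eb^{-1}=c,\qquad beb=c^{-1}.
\]
Comparing entries shows that $e$ is bounded and almost inverts $b$. Along
a subsequence, the limit of $e$ inverts a torus exactly, and a square root
carries $e$ to this limit. Besides the Cartan decomposition, which does
not involve $\sigma$, this requires only the inverse function theorem and
the Cayley--Hamilton theorem.

For split groups, the same identity gives the second theorem of
\cite{DS}, published in \cite{DS2}.

\begin{theo}\label{ThB}
Suppose that $G$ is $k$-split and that the residue characteristic is odd.
If $K\subset G_k$ is the stabilizer of a special point of the apartment of
$S$, then:
\[
G_k=\bigcup_{j\in J}H_k\,y_j\,S_k\,K .
\]
\end{theo}

Section 1 collects the standard facts that we use, and Section 2 contains
the lemma on square roots. Proposition \ref{PropA} and Theorem \ref{ThA}
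are proved in Section 3. Section 4, on which nothing else depends, is
devoted to Theorem \ref{ThB}.

The closest earlier work is \cite[\S4]{BO}. Passing from $cb^2$ to $bcb$ is
the matrix counterpart of moving to the midpoint of the segment
$[x,\sigma(x)]$ considered there. Limits of conjugates of $\sigma$ also
occur there, and our Section 4 borrows the descent to a Levi subgroup.
Conjugating two nearby involutions by a square root of their product is a
classical device.

\section{Preliminaries}

\subsection{}\label{Cartan}
Let $Z$ be the centralizer of $S$ in $G$. The Cartan decomposition asserts
that $G_k=K_0Z_kK_0$ for some compact subgroup $K_0$ (see
\cite[4.4.3]{BT}, \cite[\S3.3.3]{Tits}). The quotient $Z_k/S_k$ is compact
\cite[\S1.2]{Tits}, and the squares of $\Lambda(S)$ form a cocompact
subgroup of $S_k$. Hence there is a compact subset $C\subset G_k$ such that
every element of $G_k$ has the form:
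\begin{equation}\label{pbq}
p\,b^2q,\qquad p,q\in C,\quad b\in\Lambda(S).
\end{equation}

\subsection{}\label{Weyl}
Two results of Helminck and Wang serve to pass from Proposition
\ref{PropA} to the normalization of Theorem \ref{ThA}. First, the maximal
$(\sigma,k)$-split tori are conjugate under $G_k$ \cite[10.3]{HW}, so the
$y_j$ exist. Secondly, the roots of $A$ in $G$ form a root system with Weyl
group $W_{G_k}(A)$, and those which occur in the unipotent radical of $P$
form a positive system \cite[4.7, 5.9]{HW}. In particular $W_{G_k}(A)$ is
finite, and each of its orbits in $\Lambda(A)$ meets $\Lambda^-$.

\subsection{}\label{Matrices}
Choose a closed $k$-embedding $\rho$ of $G$ in a general linear group. We
identify $G$ with a closed subgroup of some $\GL_d$ by means of
$g\mapsto\mathrm{diag}(\rho(g),\rho(\sigma(g)))$. The matrix $\eps$ which
exchanges the two blocks satisfies:
\[
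\eps^2=1,\qquad \sigma(g)=\eps g\eps\quad\text{for all } g\in G .
\]
After a change of basis, $S$ consists of diagonal matrices. Their entries
are characters $\chi_1,\dots,\chi_d$ of $S$. Characters and cocharacters
are written additively.

A family of matrices is \emph{bounded} if its entries are bounded. As $G_k$
is closed in $\GL_d(k)$, a bounded family in $G_k$ whose determinants stay
away from $0$ is relatively compact in $G_k$.

\section{Conjugacy of nearby involutions}

\begin{lemm}\label{Root}
Let $(e_m)$ be a sequence in $\eps G_k$, with $e_m^2=1$, which converges in
$\Mat_d(k)$ to a matrix $e$. For large $m$, there are elements
$w_m\in G_k$ such that:
\begin{itemize}
\item[(i)] $e_m=w_m^{-1}ew_m$;
\item[(ii)] if $(b_m)$ is a sequence in $G_k$ for which $b_m^{-1}ee_mb_m$
is bounded, then $b_m^{-1}w_mb_m$ stays in a compact subset of $G_k$.
\end{itemize}
\end{lemm}

\begin{proof}
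We have $e^2=1$, so $e$ is invertible and lies in $\eps G_k$. The elements
$z_m=ee_m$ of $G_k$ tend to $1$ and satisfy $ez_me=z_m^{-1}$.

The squaring map of the analytic group $G_k$ has differential $2$ at the
identity. By the inverse function theorem \cite[Part II, Ch.~II]{Serre}, it
is a local homeomorphism there. So for large $m$ we have $z_m=w_m^2$, with
$w_m\in G_k$ tending to $1$. The elements $ew_m^{-1}e$ of $G_k$ also tend
to $1$ and have square $z_m$, hence equal $w_m$ for large $m$. Thus
$w_m^{-1}ew_m=ew_m^2=e_m$, which is (i).

For (ii), put $w_m'=b_m^{-1}w_mb_m$ and $z_m'=b_m^{-1}z_mb_m$. Split the
characteristic polynomial of $w_m$ into its even and odd parts:
\[
\det(X-w_m)=E_m(X^2)+X\,O_m(X^2).
\]
It tends to $(X-1)^d$. So the coefficients of $E_m$ and $O_m$ are bounded,
and $O_m(z_m)$ tends to the nonzero scalar $(-2)^{d-1}$. The
Cayley--Hamilton theorem for $w_m'$ reads:
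\[
w_m'\,O_m(z_m')=-E_m(z_m').
\]
As $z_m'$ is bounded, so are $E_m(z_m')$ and $O_m(z_m')$. Moreover
$\det O_m(z_m')=\det O_m(z_m)$ has a nonzero limit. By Cramer's rule,
$w_m'$ is bounded. Finally $\det w_m'=\det w_m$ tends to $1$.
\end{proof}

\section{Decomposition of $H_k\backslash G_k$}

\subsection{}
We first treat sequences.

\begin{proof}[Proof of Proposition \ref{PropA}]
Let $(g_m)$ be a sequence in $G_k$. We pass to subsequences without
changing notation.

\smallskip\noindent\emph{Step 1: a bounded sequence of involutions.}
Write $\sigma(g_m)^{-1}g_m=p_mb_m^2q_m$ as in \eqref{pbq}, with
$b_m=\lambda_m(\varpi)$. Equivalently,
$g_m^{-1}\eps g_m=\eps p_mb_m^2q_m$. Define $f_m\in G_k$, and then $e_m$
and $c_m$, by:
\[
g_m=f_mb_mq_m,\qquad e_m=f_m^{-1}\eps f_m,\qquad c_m=q_m\eps p_m .
\]
Then $e_m=b_mc_mb_m$. Since $e_m$ is its own inverse, we get:
\begin{equation}\label{key}
b_m^{-1}e_mb_m^{-1}=c_m,\qquad b_me_mb_m=c_m^{-1}.
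\end{equation}
Both $c_m$ and $c_m^{-1}$ are bounded. The map $x\mapsto b_mxb_m$
multiplies the $(r,s)$ entry of a matrix $x$ by
$\varpi^{\langle\lambda_m,\chi_r+\chi_s\rangle}$. So \eqref{key} gives a
constant $R$ such that, for all $m,r,s$:
\begin{equation}\label{entries}
|(e_m)_{rs}|\leqslant
R\,|\varpi|^{\,|\langle\lambda_m,\chi_r+\chi_s\rangle|}.
\end{equation}
In particular $(e_m)$ is bounded, and we may assume that it converges to a
matrix $e$. Note that $e^2=1$.

\smallskip\noindent\emph{Step 2: the torus.}
Let $T$ be the largest subtorus of $S$ on which $\chi_r+\chi_s$ is trivial
for all pairs $(r,s)$ with $e_{rs}\neq0$. For $t\in T$ we have $tet=e$,
that is, $ete=t^{-1}$.

If $e_{rs}\neq0$, then the integers
$\langle\lambda_m,\chi_r+\chi_s\rangle$ are bounded, by \eqref{entries}. We
may assume that, for each such pair, they do not depend on $m$. The
differences between the $\lambda_m$ are then cocharacters of $T$. Hence
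$b_m=t_mb$, with $t_m\in\Lambda(T)$ and with $b\in\Lambda(S)$ fixed.

\smallskip\noindent\emph{Step 3: passing from $e_m$ to $e$.}
By Step 2 and \eqref{key}, the sequence:
\[
b_m^{-1}ee_mb_m=(b_m^{-1}eb_m^{-1})(b_me_mb_m)=(b^{-1}eb^{-1})\,c_m^{-1}
\]
is bounded. Lemma \ref{Root} provides $w_m\in G_k$ such that
$e_m=w_m^{-1}ew_m$ and such that $b_m^{-1}w_mb_m$ stays in a compact subset
of $G_k$.

The elements $\gamma_m=f_mw_m^{-1}$ satisfy
$\gamma_m^{-1}\eps\gamma_m=e$, so they all lie in a single coset of
$G_k^\sigma$. As $H_k$ has finite index in $G^\sigma_k$, we may assume that
they all lie in $H_k\gamma$, where $\gamma$ is one of them. Since $e$
inverts $T$, the matrix $\eps=\gamma e\gamma^{-1}$ inverts
$\gamma T\gamma^{-1}$. This torus is therefore $(\sigma,k)$-split. Finally:
\[
g_m=\gamma_mw_mb_mq_m\ \in\
H_k\cdot\gamma t_m\gamma^{-1}\cdot\gamma b\,(b_m^{-1}w_mb_m)\,q_m .
\]
Here $\gamma t_m\gamma^{-1}$ belongs to $\Lambda(\gamma T\gamma^{-1})$, and
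the last factor stays in a compact set.
\end{proof}

\subsection{}
It remains to bring the torus into standard position.

\begin{proof}[Proof of Theorem \ref{ThA}]
Let $Y$ be the union of the sets $H_kny_j\Lambda^-$, for $j\in J$ and
$n\in\Nn_j$. A $(\sigma,k)$-split torus $T$ is contained in $hA^jh^{-1}$
for some $h\in H_k$ and $j\in J$. The group $W_{G_k}(A^j)$ is represented by
finitely many products $h'n$, with $h'\in H_k$ and $n\in\Nn_j$. By
\S\ref{Weyl}, the lattice $\Lambda(T)$ is covered by the corresponding sets
$(hh'ny_j)\Lambda^-(hh'ny_j)^{-1}$. Hence $H_k\Lambda(T)\subset YF$ for
some finite subset $F$ of $G_k$.

Let $\Omega_m$ be the compact set of all $g\in G_k$ such that the entries of
$g$ and $g^{-1}$ have absolute value at most $m$. If the theorem fails, we
can pick $g_m\in G_k$ outside $Y\Omega_m$ for each $m$. By Proposition
\ref{PropA} and the previous paragraph, infinitely many $g_m$ lie in
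$YF\Omega$, with $F$ finite and $\Omega$ compact. This is a contradiction,
because $F\Omega\subset\Omega_m$ for large $m$.
\end{proof}

\section{The split case}

We now assume that $G$ is $k$-split and that the residue field $\kappa$ of
$k$ has odd characteristic. Let $\oo$ be the ring of integers of $k$. We
write $\Dd M$ for the derived group of $M$.

\subsection{}\label{Model}
A special point of the apartment of $S$ determines a split reductive model
of $(G,S)$ over $\oo$, and $G(\oo)$ fixes this point
\cite[\S\S3.4, 3.8]{Tits}. We have $G_k=G(\oo)\Lambda(S)G(\oo)$ and
$N_{G_k}(S)\subset S_kG(\oo)$.

For a cocharacter $\mu$ of $S$, let $P_\mu\supset S$ be the parabolic
subgroup whose roots are those $\alpha$ with
$\langle\mu,\alpha\rangle\geqslant0$. The scheme of parabolic subgroups of
$G$ is smooth and projective over $\oo$ \cite[Exp.~XXVI]{SGA}. So every
parabolic $k$-subgroup $Q$ has a reduction $\bar Q$, and every parabolic
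$\kappa$-subgroup is such a reduction.

If $\bar Q$ and $\bar Q'$ are opposite, then the pair $(Q,Q')$ is
$G(\oo)$-conjugate to some $(P_\mu,P_{-\mu})$. Indeed, by the Iwasawa
decomposition we may take $Q=P_\mu$. The parabolic subgroups opposite to
$P_\mu$ form an open subscheme, on which the unipotent radical of $P_\mu$
acts simply transitively. This open subscheme contains $\bar Q'$, hence the
$\oo$-point $Q'$.

We also use \cite[Proposition 4.3]{HW} (see also \cite[\S3.1]{BO}), in the
following case: over a field of characteristic not $2$, a nontrivial
involution of a split adjoint group inverts some nontrivial split torus.

\subsection{}
Let $\theta$ be any $k$-automorphism of $G$ with $\theta^2=1$.

\begin{lemm}\label{Opp}
If $\theta$ is nontrivial on the adjoint group of $G$, there is a proper
parabolic $k$-subgroup $Q$ such that the reductions of $Q$ and $\theta(Q)$
are opposite.
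\end{lemm}

\begin{proof}
We may assume that $G$ is adjoint. Then $\theta$ is the product of a pinned
automorphism and of an inner one, coming from $G(\oo)\Lambda(S)G(\oo)$.
After conjugating $\theta$ by an element of $G(\oo)$, we have $\theta=cb$,
where $c$ is an automorphism over $\oo$ and $b$ is conjugation by
$\lambda(\varpi)\in\Lambda(S)$. As in \eqref{key}, the relation
$\theta^2=1$ gives $bcb=c^{-1}$.

Suppose that $\lambda\neq0$, and let $\gf=\bigoplus\gf_r$ be the grading by
$\lambda$ of the Lie algebra of $G$ over $\oo$. The block of $c$ which maps
$\gf_s$ to $\gf_r$ remains integral after multiplication by
$\varpi^{r+s}$. It therefore vanishes modulo $\varpi$ when $r+s<0$. So
$\bar c$ maps the Lie algebra of $\bar P_{-\lambda}$ into that of
$\bar P_\lambda$, which has the same dimension. A parabolic subgroup is
determined by its Lie algebra, whence
$\bar c(\bar P_{-\lambda})=\bar P_\lambda$. Since
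$\theta(P_{-\lambda})=c(P_{-\lambda})$, we can take $Q=P_{-\lambda}$.

Suppose that $\lambda=0$. Then $\theta=c$ acts on $\gf$, and this action is
nontrivial because the characteristic is not $2$. As $2$ is a unit of
$\oo$, the eigenspace for $-1$ is a nonzero direct summand of $\gf$, so
$\bar c\neq1$. By \S\ref{Model}, $\bar c$ inverts a nontrivial cocharacter
defined over $\kappa$. The associated parabolic $\kappa$-subgroup is proper
and opposite to its image under $\bar c$. Take for $Q$ any lift of it.
\end{proof}

When $\theta$ stabilizes a torus $T$, we write $T^-$ for the largest
subtorus of $T$ which $\theta$ inverts.

\begin{prop}\label{PropB}
After conjugation by a suitable element of $G(\oo)$, the automorphism
$\theta$ stabilizes $S$ and is trivial on $\Dd Z_G(S^-)$.
\end{prop}

\begin{proof}
We use induction on $\dim G$. If $\theta$ is trivial on the adjoint group,
then it stabilizes $S$ and is trivial on $\Dd G$.

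Otherwise, by Lemma \ref{Opp} and \S\ref{Model}, we may assume that
$\theta(P_\mu)=P_{-\mu}$ for some noncentral $\mu$. The proper Levi subgroup
$L=P_\mu\cap P_{-\mu}$ is then $\theta$-stable. The cocharacters $\mu$ and
$-\theta\mu$ are central in $L$ and define the same parabolic subgroup of
$G$. So their sum $\nu$ has centralizer $L$, and $\theta\nu=-\nu$.

Now apply the inductive hypothesis to $L$. Conjugation by $L(\oo)$ does not
change the action of $\theta$ on the centre of $L$. Hence $\nu$ is a
cocharacter of $S^-$, and $Z_G(S^-)=Z_L(S^-)$.
\end{proof}

\subsection{}
We apply this to the conjugates of $\sigma$.

\begin{proof}[Proof of Theorem \ref{ThB}]
Let $g\in G_k$. We are free to modify $g$ within $H_k\,g\,G(\oo)$. By
Proposition \ref{PropB} for $\theta(x)=g^{-1}\sigma(gxg^{-1})g$, we may
assume that $T=gSg^{-1}$ is $\sigma$-stable and that $\sigma$ is trivial on
$\Dd M$, where $M=Z_G(T^-)$. Being connected, $\Dd M$ lies in $H$.

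As $M=T\cdot\Dd M$, the map $x\mapsto x\sigma(x)^{-1}$ sends $M$ into
$T^-$. Any $(\sigma,k)$-split torus containing $T^-$ lies in $M$, and this
map sends it onto itself. So $T^-$ is a maximal $(\sigma,k)$-split torus,
and we may assume that $T^-=A^j$ for some $j\in J$.

Now $T$ and $y_jSy_j^{-1}$ are two split maximal tori of $M$, so they are
conjugate under $M_k$. The Bruhat decomposition gives $M_k=(\Dd M)_kT_k$,
so they are conjugate under $H_k$. We may thus assume that
$gSg^{-1}=y_jSy_j^{-1}$. Then $g\in y_jN_{G_k}(S)\subset y_jS_kG(\oo)$, and
$G(\oo)\subset K$.
\end{proof}

\begin{rema}
That the special point lies in the apartment of $S$ is tacit in \cite{DS},
and it is necessary. Take $G=\mathrm{PGL}_2\times\mathrm{PGL}_2$, with
$\sigma$ exchanging the factors and $S=S'\times S'$. Consider the point
$(x,x)$, where $x$ is a vertex of the tree outside the apartment of $S'$.
The decomposition would give $\mathrm{PGL}_2(k)=K'S'_kK'$, where $K'$ is
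the stabilizer of $x$. But no element of $S'_k$ moves $x$ to a neighbouring
vertex.
\end{rema}

\end{document}
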